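\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\close}[1]{\langle #1\rangle}
\newcommand{\bemph}[1]{\textbf{\boldmath #1}}
\newcommand{\maxug}{\textup{Max-W-$L$-UCC}}
\newcommand{\maxdg}{\textup{Max-W-$L$-DCC}}
\newcommand{\comp}{\textsc{Complete}}

\title{Approximating Restricted Cycle Covers\\ with Ratios Below Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $L$-cycle cover partitions the vertices of a graph into cycles whose lengths
all belong to the set $L$. Finding one of maximum weight in a complete graph is
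APX-hard for almost every $L$. The best approximation ratios known to hold for
all $L$ are Manthey's ratios of $2$ for undirected and $8/3$ for directed graphs.

We bring both ratios below two. For every $L$ and every $\eps>0$, we give
deterministic polynomial-time algorithms with ratio $12/7+\eps$ for directed
graphs and $8/5+\eps$ for undirected graphs. In undirected graphs we obtain
$3/2+\eps$ for all but five sets $L$. This equals the best ratio known for the
single set $L=\{3\}$, that is, for triangle packing.
\end{abstract}

\section{Introduction}

Many approximation algorithms for routing and sequencing problems first cover
the vertices by disjoint cycles of maximum total weight and then repair this
cover. The cost of the repair depends on the lengths of the cycles, and in some
applications only certain lengths are feasible at all. This leads to
\emph{$L$-cycle covers}, in which all cycle lengths must come from a prescribed
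set $L$. Triangle packing and $k$-cycle packing are the cases in which $L$ has
one element.

Manthey~\cite{Man08} proved that maximum weight $L$-cycle covers are hard to
approximate arbitrarily well for almost all $L$. He also gave algorithms that
work for every $L$, with ratio $2$ in undirected and $8/3$ in directed graphs.
They break a cycle cover into paths with one or two edges and assemble these
paths into cycles of permitted lengths. He showed that a decomposition of this
kind, if it is to serve all $L$, cannot retain more than half of the weight.

Some version of this obstacle remains even if the decomposition is tailored to
$L$. If we want directed $4$-cycles and start from a cover by triangles, then we
can keep only half of its edges. To get below the factor $2$, we must bring in
heavy edges from outside the initial cover. Our main tool does this by inserting
a random packing of cycles obtained from a linear program.

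\subsection{Preliminaries}

The input is a complete graph on a set $V$ of $n$ vertices with non-negative
edge weights $w$. The non-empty set $L$ is fixed. It is a subset of
$\{3,4,\ldots\}$ for undirected graphs and of $\{2,3,\ldots\}$ for directed
graphs. The problems \bemph{\maxug} (undirected) and \bemph{\maxdg} (directed)
ask for an $L$-cycle cover of maximum weight. We write $\opt$ for this weight.
A \bemph{$2$-matching} is a set of vertex-disjoint paths and cycles in an
undirected graph.

Let $\close L$ be the set of finite sums of elements of $L$. A solution exists if
and only if $n\in\close L$, which we assume throughout. The set $\close L$ is
generated by a finite subset of $L$ and contains all sufficiently large multiples
of $\gcd(L)$; see~\cite{Man08}. As in that paper, $L$ need not be decidable:
our algorithms only have a finite initial segment of $L$ built in.

We call a fraction $\rho$ \bemph{achievable} if, for every $\eps>0$, some
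deterministic polynomial-time algorithm computes an $L$-cycle cover of weight at
least $(\rho-\eps)\opt$. Then the problem can be approximated within
$1/\rho+\eps$ for every $\eps>0$. Since $\eps$ is arbitrary, we may lose an
absolute constant multiple of $\eps\cdot\opt$ in the proofs. Constants hidden in
$O(\cdot)$ may depend on $L$ and $\eps$. Instances of bounded size are solved by
enumeration, so we assume that $n$ is large.

\subsection{Previous Results}
\label{ssec:previous}

We know of no improvement on the ratios $2$ and $8/3$ that holds for all $L$.
Manthey~\cite{Man09} showed that $L$ can be replaced by a finite subset at an
arbitrarily small loss. Better ratios are known for particular sets, beginning
with the work of Hassin and Rubinstein~\cite{HR97,HR06} on packing paths and
triangles.

Maximum weight matchings, $2$-matchings, and unrestricted cycle covers can be
computed in polynomial time~\cite{Sch03}. In addition, we use the following three
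results. All three algorithms are deterministic.
\begin{description}
\item[(A)] For every $\eps>0$, a triangle-free $2$-matching whose weight is at
least $1-\eps$ times the maximum can be computed in polynomial time
(Bosch-Calvo, Grandoni, Kobayashi, and Noguchi~\cite{BGKN26}).
\item[(B)] For every $\eps>0$, a maximum weight packing of weighted sets of size at
most three can be approximated within $3/2+\eps$ in polynomial time (Wang, Yu,
and Yu~\cite{WYY26}).
\item[(C)] For $L=\{4\}$, \maxug\ can be approximated within $4/3$ in polynomial
time (Zhao and Xiao~\cite{ZX23}).
\end{description}
M\"omke~\cite{Mom26} has recently given an exact algorithm for the problem in
(A), which we do not need. We use (B) only for $L\subseteq\{2,3\}$ and (C) only
for $L=\{4\}$.

In directed graphs, we start from the cycle covers with half-edges of Paluch,
Elbassioni, and van Zuylen~\cite{PEZ12}. They introduced these to obtain a simple
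proof of the ratio $3/2$ for the maximum asymmetric traveling salesman problem,
which is due to Kaplan et al.~\cite{KLSS05}.

\subsection{Our Results}

We prove that \maxdg\ can be approximated within $12/7+\eps$ for every $L$
(Theorem~\ref{thm:dir}) and that \maxug\ can be approximated within $8/5+\eps$
for every $L$ (Theorem~\ref{thm:undir}). For undirected graphs, the ratio drops
to $3/2+\eps$ unless $L$ is one of
\[
\{5\},\quad\{7\},\quad\{3,4\},\quad\{3,5\},\quad\{3,7\}.
\]
We have not been able to reach $3/2+\eps$ for these five sets, nor for all $L$ in
directed graphs. If $L$ is infinite, our ratios are $4/3+\eps$ for undirected and
$3/2+\eps$ for directed graphs.

Section~\ref{sec:tools} develops two tools. The first turns a random collection
of paths into an $L$-cycle cover, provided that the \emph{expected} numbers of
paths of each length can be packed into permitted cycles. The second inserts a
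random packing of cycles into a given cover. Section~\ref{sec:alg} contains the
algorithms and the decompositions on which their analysis rests.

\section{From Partial Covers to Cycle Covers}
\label{sec:tools}

Everything in this section applies to both directed and undirected graphs. We fix
$\eps>0$ and a constant $m\ge\max\{30,3/\eps\}$ such that
$\close{L\cap[1,m]}=\close L$. Each of our arguments uses finitely many elements
of $L$ as bin sizes (defined below), and $m$ is taken to be at least as large as
these. If $L$ is finite, we also require $m\ge\max L$.

\subsection{Pieces and Bins}

An \bemph{$i$-piece} is a path with $i$ vertices, directed if the graph is
directed. Thus a $1$-piece is an isolated vertex. A piece is \bemph{big} if it has
at least three vertices. A \bemph{partial cover} of $S\subseteq V$ is a partition
of $S$ into pieces and cycles, where the cycles have lengths in $L$. The
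\bemph{profile} of a random partial cover is the vector $x$ in which $x_i$ is the
expected number of $i$-pieces. We write
\[
N(x)=\sum_i i x_i,\qquad M(x)=\sum_i (i-1)x_i,\qquad B(x)=\sum_{i\ge3}x_i,\qquad
\mu(x)=\sum_i\lfloor i/2\rfloor x_i .
\]
These count the vertices, the edges, the big pieces, and the edges of a maximum
matching in the pieces. If no piece has more than four vertices, then $\mu=M-B$.

A \bemph{$k$-bin} is a non-negative integer vector $a$ with $N(a)=k$. We write bins
as sums, such as $3+1+1$. Pieces forming a $k$-bin can be joined into a $k$-cycle
without losing weight. A profile \bemph{fits into $k$-bins} if it is a
non-negative real combination of $k$-bins. It \bemph{fits} if it is a non-negative
combination of bins with sizes in $L\cap[1,m]$. Fitting is preserved by sums and
by adding isolated vertices.

\begin{lemma}
\label{lem:bins}
Let $x$ be a profile.
\begin{enumerate}
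\item[(a)] If all pieces have at most four vertices and $M\le N/2$, then $x$ fits
into $4$-bins and also into $6$-bins.
\item[(b)] If all pieces have at most five vertices, then $x$ fits into $5$-bins if
and only if $B\le N/5$ and $\mu\le 2N/5$.
\item[(c)] If all pieces have at most four vertices, $x_4\le N/7$, $M\le 4N/7$, and
$\mu\le 3N/7$, then $x$ fits into $7$-bins.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $x_1-x_3-2x_4=N-2M\ge0$. So there are enough isolated vertices to use
the bins $4$, $3+1$, $2+2$, or else the bins $4+1+1$, $3+3$, $2+2+2$. The other
isolated vertices go into bins of their own.

For (b) and (c), it suffices to place the pieces with at least two vertices
fractionally into $N/k$ bins of capacity $k$. The isolated vertices then fill
exactly the remaining space.

(b) Every $5$-bin has $B\le1$ and $\mu\le2$, so the conditions are necessary.
Conversely, give every big piece its own bin. This leaves room for
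$x_3+2(N/5-B)$ pieces with two vertices, which is at least $x_2$ because
$\mu\le2N/5$.

(c) Give every $4$-piece its own bin. Such a bin has room for fractional amounts
$y_2,y_3$ of $2$- and $3$-pieces whenever $y_2+y_3\le1$. An empty bin has room
whenever $y_2+y_3\le3$ and $y_2+2y_3\le4$, by mixing $2+2+2$, $3+2+2$, and $3+3$.
Adding these polygons, we need $x_2+x_3\le x_4+3(N/7-x_4)$ and
$x_2+2x_3\le2x_4+4(N/7-x_4)$. These follow from $\mu\le3N/7$ and $M\le4N/7$.
\end{proof}

The next lemma is a form of the familiar step of cutting a tour at every $k$-th
edge (cf.~\cite{HR97}). Let
\[
\psi(\ell,k)=1-\frac{\ell+k-\gcd(\ell,k)}{\ell k}\ \ge\
\Bigl(1-\frac1\ell\Bigr)\Bigl(1-\frac1k\Bigr).
\]

\begin{lemma}
\label{lem:cut}
Every path can be cut at random so that each edge is kept with probability
$1-1/k$ and the profile fits into $k$-bins. The same holds for a cycle of length
$\ell$, with probability $\psi(\ell,k)$.
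\end{lemma}

\begin{proof}
Number the vertices of a path $0,\ldots,p-1$, and let $g$ divide both $p$ and $k$.
Choose $s$ uniformly among the multiples of $g$ in $\{0,\ldots,k-1\}$. Give vertex
$j$ the position $(j+s)\bmod k$, and delete the edges from position $k-1$ to
position $0$. Every resulting piece occupies an interval of positions. Summed over
all choices of $s$, every position is occupied $p/g$ times. Since interval graphs
are perfect, these intervals can be divided into $p/g$ classes of disjoint
intervals. Each class is a $k$-bin.

For a path, take $g=1$. For a cycle, first delete a uniformly random edge and take
$p=\ell$ and $g=\gcd(\ell,k)$. Then $\ell/g-1$ further edges are deleted with
probability $g/k$ each. The expected number of deleted edges is $1+(\ell-g)/k$,
and all edges of the cycle are treated alike.
\end{proof}

\subsection{Completing a Partial Cover}

A partial cover of $V$ is \bemph{completable} if its pieces can be grouped into
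bins with sizes in $L\cap[1,m]$. Let $\mathcal P$ be a partition of $V$ into
\bemph{blocks} of at most $m$ vertices. A partial cover \bemph{respects}
$\mathcal P$ if each of its components lies in one block.

The procedure $\comp(\mathcal P)$ finds a heaviest completable partial cover that
respects $\mathcal P$ and joins its pieces into an $L$-cycle cover. It runs in
polynomial time. Indeed, each block has $O(1)$ partial covers, and there are at most
$(n+1)^m$ integer profiles. One dynamic program over the blocks finds the heaviest
partial cover for each profile. A second one, which adds one bin at a time, finds
the profiles that are completable.

A random partial cover of $V$ is \bemph{local} if, for every vertex $v$, the
component containing $v$ is independent of the component containing $u$ for all
but $O(1)$ vertices $u$. In particular, a deterministic partial cover is local.

\begin{lemma}
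\label{lem:complete}
Let $\mathcal P$ be a random partition into blocks. Let $X$ be a local random
partial cover of $V$ that always respects $\mathcal P$ and whose profile fits. Then
\[
\Ex\bigl[w(\comp(\mathcal P))\bigr]\ \ge\ \Ex[w(X)]-7\eps\cdot\opt .
\]
\end{lemma}

\begin{proof}
We always have $w(X)\le6\,\opt$. To see this, split the edges of $X$ into six
matchings of at most $n/3$ edges each. Any $L$-cycle cover contains a matching with
at least $n/3$ edges. By relabeling the vertices, each of our six matchings is
contained in some $L$-cycle cover.

Let $x$ be the profile of $X$. Obtain $X'$ by dissolving each component of $X$ into
isolated vertices, independently with probability $\eps$. The profile of $X'$ is
$(1-\eps)x$ plus $\eps n$ isolated vertices. The number of $i$-pieces of $X$ has
variance $O(n)$ by locality, and dissolving adds $O(n)$ to the variance. By
Chebyshev's inequality, with probability $1-O(n^{-1/3})$ the number of $i$-pieces
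of $X'$ is within $n^{2/3}$ of its expectation for all $i\le m$.

We claim that $X'$ is then completable. Write $(1-\eps)x=\sum_a z_a a$ as a
combination of the $O(1)$ bins, and open $\lceil z_a\rceil$ copies of bin $a$. All
but $O(n^{2/3})$ of the pieces with at least two vertices find a place of their
size. Each of the others gets a new bin of the largest size in use. The total size
of the bins is $(1-\eps)N(x)+O(n^{2/3})$, whereas the pieces of $X'$ contain
$(1-\eps)N(x)+\eps n-O(n^{2/3})$ vertices. So we can fill all bins with isolated
vertices, and at least $\eps n/2$ isolated vertices remain. Their number is $n$
minus a sum of elements of $L$, and hence a large multiple of $\gcd(L)$. It
therefore lies in $\close{L\cap[1,m]}$, which proves the claim.

Dissolving costs at most $6\eps\cdot\opt$ in expectation, and the exceptional event
costs $O(n^{-1/3})\cdot\opt$.
\end{proof}

A \bemph{base} is a partition of $V$ into sets $S$ of at most $m$ vertices,
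together with weights $w(S)$ that sum to at least $(1-\eps)\opt$. In our
applications, the sets $S$ are cycles. Long cycles are no obstacle
(cf.~\cite{HR06}). A cycle longer than $m$ can be cut into paths with between $m/3$
and $m$ vertices, and the best rotation of the cuts loses at most a fraction
$3/m\le\eps$ of its weight. We close each of these paths into a cycle. We call this
step \bemph{shortening}. It creates no cycle of length less than ten.

\begin{lemma}
\label{lem:plain}
Suppose that we can compute a base in which every set $S$ has a random partial
cover whose profile fits and whose expected weight is at least $\rho\,w(S)$. Then
$\rho$ is achievable.
\end{lemma}

\begin{proof}
Apply $\comp$ to the base. Choosing the partial covers independently gives a local
partial cover of $V$, so Lemma~\ref{lem:complete} applies.
\end{proof}

\subsection{Inserting Random Cycles}

We now choose a random packing of cycles with lengths in $L$ that covers each
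vertex with probability $\eta$ and has about an $\eta$ fraction of the optimum
weight. We remove its vertices from the base and decompose what is left. We have
no control over the correlations between removed vertices, which explains the
following definition.

A set $S$ of a base is \bemph{$(\eta,\alpha)$-good} if the following holds for
\emph{every} random set $U\subseteq S$ that contains each vertex of $S$ with
probability exactly $\eta$: there is a random partial cover of $S\setminus U$ whose
profile fits and whose expected weight is at least $\alpha\,w(S)$. This partial
cover may depend on $U$, on the distribution of $U$, and on further randomness.
Expectations include the choice of $U$. In particular, isolated vertices arising
in one outcome may be used to pack pieces arising in another.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\State compute a base and set $K=\max L$ and $D=\lceil K/\eps\rceil$
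\State compute a family $\mathcal F$ of cycles and single vertices that covers
every vertex exactly $D$ times
\ForAll{points of a polynomial-size sample space}
\State color $\mathcal F$ with $qD$ colors so that intersecting members get
different colors
\State let $A$ be the set of members of color $1$, and let $U$ be their union
\State run $\comp$ on the members of $A$ and the sets $S\setminus U$, for $S$ in
the base
\EndFor
\State \textbf{return} the heaviest $L$-cycle cover found
\end{algorithmic}
\caption{Inserting random cycles, for finite $L$ and an integer $q\ge\max L$.}
\label{alg:insert}
\end{algorithm}

\begin{lemma}
\label{lem:insert}
Let $L$ be finite and let $q\ge\max L$ be an integer. Suppose that we can compute a
base in which every set is $(1/q,\alpha)$-good. Then $1/q+\alpha$ is achievable.
\end{lemma}

\begin{proof}
We give the details of Algorithm~\ref{alg:insert}.

\emph{The family.} Take a variable $y_c\ge0$ for each of the $O(n^K)$ cycles $c$
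with length in $L$. Maximize $\sum_c w(c)y_c$ subject to
$\sum_{c\ni v}y_c\le D-K$ for all $v$. The optimum is at least
$(D-K)\opt\ge(1-\eps)D\cdot\opt$.

We round an optimal solution in the manner of Beck and Fiala~\cite{BF81}. Restrict
each variable to the interval between its floor and its ceiling. Move to an
optimal extreme point and fix the integral variables. If $r>0$ variables are
fractional, then at least $r$ of the remaining vertex constraints contain a
fractional variable. Each variable occurs in at most $K$ constraints, so one of
these constraints contains at most $K$ fractional variables. Drop it and repeat.
The objective never decreases, and a dropped constraint is finally exceeded by at
most $K$.

Let $\mathcal F$ contain $y_c$ copies of each cycle $c$. Add copies of single
vertices until every vertex lies in exactly $D$ members.

\emph{The coloring.} Call two members neighbors if they intersect. Each member has
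at most $\Delta=K(D-1)<qD$ neighbors. Split $\mathcal F$ greedily into $\Delta+1$
classes of pairwise disjoint members. Give every member a \emph{seed}, which is a
uniformly random ordering of the $qD$ colors. Process the classes one after
another. Each member takes the first color in its ordering that no earlier
neighbor has taken.

With independent seeds, the distribution of the coloring is invariant under
permutations of the colors. Thus every member has color $1$ with probability
$1/(qD)$. Consequently,
\[
\Pr[v\in U]=1/q\quad\text{for all }v,\qquad\Ex[w(A)]\ge(1-\eps)\opt/q .
\]

\emph{The partial cover.} Let $X$ consist of $A$ and, for each $S$ in the base, the
partial cover of $S\setminus U$ that goodness provides for the random set
$U\cap S$. We use separate additional randomness for each $S$. The profile of $X$
fits, and $\Ex[w(X)]\ge(1-\eps)(1/q+\alpha)\opt$.

The color of a member depends only on seeds within distance $\Delta$ of it. Hence
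the component of a vertex $v\in S$ depends only on $O(1)$ seeds and on the
additional randomness of $S$. Each seed matters for $O(1)$ vertices. So $X$ is
local, and Lemma~\ref{lem:complete} applies.

All these statements involve only $O(1)$ seeds at a time. They remain true if the
seeds are $t$-wise independent for a suitable constant $t$. Such seeds can be drawn
from a sample space of polynomial size~\cite{ABI86}; take one space for each prime
power in the factorization of $(qD)!$ and form their product. The best point of
the sample space is at least as good as the average.
\end{proof}

In most cases we verify goodness by decomposing $S$ without looking at $U$ and then
applying the following operation, which we call \bemph{trimming}.

\begin{lemma}
\label{lem:trim}
Let $U\subseteq S$ contain each vertex with probability $\eta\le1/3$. Let $Y$ be a
random partial cover of $S$ by pieces with at most four vertices, independent of
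$U$ and with profile $y$. We can delete $U$ and some further edges from $Y$ so that,
given $Y$, each edge is kept with probability exactly $1-2\eta$, and the resulting
profile $x$ satisfies
\[
(1-3\eta)B(y)\le B(x)\le(1-2\eta)B(y)\qquad\text{and}\qquad x_4\le y_4 .
\]
\end{lemma}

\begin{proof}
Fix $Y$. For each edge, choose an event of probability exactly $1-2\eta$ on which
both of its ends avoid $U$, and keep the edge precisely on this event. For a big
piece, first choose an event of probability $1-3\eta$ on which its first three
vertices avoid $U$, and let the events of its first two edges contain this event.
A big piece yields at most one big piece. It does so if its first two edges are
kept, and only if its second edge is kept.
\end{proof}

\section{Approximation Algorithms}
\label{sec:alg}

We first dispose of $L\subseteq\{2,3\}$, for both kinds of graphs. By~(B), we find
disjoint cycles with lengths in $L$ and total weight at least $(2/3-\eps)\opt$.
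Together with the remaining vertices, left isolated, they form a partial cover
whose profile fits. By Lemma~\ref{lem:complete}, the fraction $2/3$ is achievable.

\subsection{Undirected Cycle Covers}

If $3\in L$, we compute a cycle cover of maximum weight. If $3\notin L$, every
$L$-cycle cover is a triangle-free $2$-matching, and we apply~(A). If the paths of
the resulting $2$-matching contain at least four vertices in total, we join them
into one cycle. Otherwise we join them into one path and insert it in place of the
lightest cycle edge, which loses at most a fraction $1/(n-3)$ of the weight. After
shortening and rescaling $\eps$, we have a base that consists of cycles and
\emph{contains triangles only if $3\in L$}.

\begin{lemma}
\label{lem:most}
For every $k\in L$, the fraction $\frac34(1-\frac1k)$ is achievable. The fraction
$2/3$ is achievable unless $L$ is $\{5\}$, $\{7\}$, $\{3,4\}$, $\{3,5\}$, or
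$\{3,7\}$. If $7\in L$, then $9/14$ is achievable.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:plain}. Base cycles whose length is in $L$ are kept. All
others have length $\ell\ge4$ and are cut according to Lemma~\ref{lem:cut}. This
gives the first claim. Next,
\[
\psi(\ell,k)\ge\tfrac23\iff(\ell-3)(k-3)\ge9-3\gcd(\ell,k).
\]
For $\ell,k\ge4$, this fails only if $\{\ell,k\}$ is $\{4,5\}$ or $\{4,7\}$. Since
$\psi(4,7)=9/14$, the last claim follows. We also obtain $2/3$ if $L$ contains some
$k\notin\{3,4,5,7\}$, and if $L$ contains $4$ and one of $5$ and $7$.

If $L$ contains $5$ and $7$, we use $k=5$ for $\ell\ge5$. We cut a $4$-cycle, in a
uniformly random rotation, into a $4$-piece with probability $2/3$ and into a
$3$-piece and an isolated vertex otherwise. Each edge is kept with probability
$2/3$. The profile is one third of the sum of the bins $4+1$ and $4+3$.

Apart from the five listed sets, only $\{3\}$ and $\{4\}$ remain. The former was
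treated above, and the latter is covered by~(C).
\end{proof}

For the other three exceptional sets, we use edges from outside the initial cover.

\begin{lemma}
\label{lem:five}
For $L=\{5\}$ and $L=\{3,5\}$, the fraction $7/11$ is achievable.
\end{lemma}

\begin{proof}
Let $\eta=1/11$. By Lemma~\ref{lem:insert}, it suffices to show that every base
cycle is $(\eta,6/11)$-good. Let $\ell$ be its length. In each case we start from
a decomposition that is independent of $U$ and keeps each edge with probability at
least $2/3$. Each edge is then finally kept with probability at least
$\frac23(1-2\eta)=\frac6{11}$. It remains to check that the profile fits.

If $\ell\ge5$, we cut the cycle according to Lemma~\ref{lem:cut} with $k=5$ and
then delete $U$. Every big piece that remains contains the third vertex of the
piece from which it arose. Every edge that remains contains the second or the
fourth vertex of its original piece. So deleting $U$ multiplies $B$ and $\mu$ by
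at most $1-\eta$. It multiplies $N$ by exactly $1-\eta$. By
Lemma~\ref{lem:bins}(b), the profile still fits into $5$-bins.

If $\ell=3$, then $3\in L$. We delete a random edge and then $U$. There is at most
one piece with an edge, and only if the middle vertex avoids $U$. The expected
number of such pieces is at most $1-\eta=N/3$, so the profile fits into $3$-bins.

For $\ell=4$, consider two decompositions, both uniformly rotated. The first is a
$4$-piece with probability $8/9$ and four isolated vertices otherwise. The second
is a $4$-piece with probability $2/3$ and a $3$-piece with an isolated vertex
otherwise. Both keep each edge with probability $2/3$. After trimming, the first
has $B\le\frac9{11}\cdot\frac89=\frac8{11}$, and the second has $B\ge\frac8{11}$.
A suitable mixture therefore has $B=8/11$. Since $N=40/11$ and $M=24/11$, it
satisfies $B=N/5$ and $\mu=M-B=2N/5$.
\end{proof}

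For $L=\{3,4\}$, we distinguish the edges of an optimal solution inside the cycles
of the initial cover from those between cycles. This idea comes from Hassin and
Rubinstein~\cite{HR06}.

\begin{lemma}
\label{lem:threefour}
For $L=\{3,4\}$, the fraction $5/8$ is achievable.
\end{lemma}

\begin{proof}
Let $C$ be a $2$-matching of maximum weight, extended until no edge can be added.
It consists of cycles and at most one path, which has at most two vertices. Every
cycle length $\ell\ne5$ is a sum of threes and fours. We fix such a sum for each
$\ell$ and cut each cycle of length $\ell\ne5$ accordingly into $3$-pieces and
$4$-pieces. The cuts are rotated by $\lfloor\theta\ell\rfloor$, where $\theta$ is
uniform in $[0,1)$. There are only $O(n)$ different outcomes, and the algorithm
tries them all. We call these pieces, the $5$-cycles of $C$, and the path of $C$
\emph{nodes}.

For a vertex set $T$, let $\val(T)$ be the maximum weight of a partial cover of $T$
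whose pieces have at most four vertices. The profiles of such covers always fit,
using the bins $1+1+1$, $2+2$, $3$, and $4$. We compute a maximum weight matching
on the nodes, where the pair $T,T'$ has weight $\val(T\cup T')-\val(T)-\val(T')$.
Then we run $\comp$ on the matched pairs and the unmatched nodes. By
Lemma~\ref{lem:complete}, up to $7\eps\cdot\opt$ we get the weight of the best
partial cover, with pieces of at most four vertices, that respects some matching of
the nodes. We compare with two such covers.

Write $w(C)=w_5+w'$, where $w_5$ is the weight of the $5$-cycles. Split an optimal
solution into three sets: the edges $I$ with both ends on the same $5$-cycle, the
edges $Z$ with no end on a $5$-cycle, and the remaining edges $J$. The $5$-cycles of
$C$ and $Z$ together form a $2$-matching, so $w(Z)\le w'$.

The first cover, $X_1$, consists of $I$ and of all nodes that are paths.

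For the second cover, $X_2$, view $J$ as a loopless multigraph on the nodes. Its
maximum degree is at most $10$. By Shannon's theorem~\cite{Sha49}, it is the union
of $15$ disjoint matchings. Choose one uniformly at random, and call the ends of
its edges \emph{hit}. Each vertex is hit with probability at most $2/15$, and each
node contains at most one hit vertex.

In every $5$-cycle we detach one vertex and keep the $4$-piece on the others. We
detach the hit vertex if there is one. Otherwise we choose the vertex at random so
that, overall, each vertex is detached with probability $1/5$. This is possible
because $2/15\le1/5$. Each edge of a $5$-cycle is thus kept with probability $3/5$.

Now we add the edges of the chosen matching. Each joins a detached vertex either to
another detached vertex or to a node that is a path. A path with at most two
vertices loses nothing. A $3$-piece loses nothing if it is hit at an end, and one
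edge if it is hit in the middle. A $4$-piece $abcd$ loses $cd$ if it is hit at $a$
or $c$, and $ab$ if it is hit at $b$ or $d$. All resulting pieces have at most four
vertices.

Take $X_1$ with probability $1/16$ and $X_2$ with probability $15/16$. The edges of
a $3$-piece are then kept with probabilities at least $7/8$ and $1$, and those of a
$4$-piece with probabilities at least $3/4$, $1$, and $3/4$. In both cases the sum
is $5/8$ times the number of vertices of the piece. Averaging over $\theta$, every
edge of $C$ outside the $5$-cycles is kept with probability at least $5/8$. The
expected weight is therefore at least
\[
\frac9{16}w_5+\frac58w'+\frac{w(I)+w(J)}{16}
\ \ge\ \frac9{16}w(C)+\frac{w(Z)+w(I)+w(J)}{16}\ \ge\ \frac58\opt .\qedhere
\]
\end{proof}

Lemmas~\ref{lem:most}, \ref{lem:five}, and~\ref{lem:threefour} yield our result for
undirected graphs.

\begin{theorem}
\label{thm:undir}
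For every non-empty $L\subseteq\{3,4,\ldots\}$ and every $\eps>0$, \maxug\ can be
approximated within $8/5+\eps$ in deterministic polynomial time. The ratio is
$3/2+\eps$ unless $L$ is $\{5\}$, $\{7\}$, $\{3,4\}$, $\{3,5\}$, or $\{3,7\}$. For
every $k\in L$, the ratio $\frac43\cdot\frac k{k-1}+\eps$ is also attained.
\end{theorem}

\subsection{Decomposing Signed Cycles}

A \bemph{signed cycle} $S$ is a cyclic sequence of distinct vertices
$v_1,\ldots,v_\ell$ with $\ell\ge3$, together with signs
$\sigma_1,\ldots,\sigma_\ell\in\{+,-\}$. Indices are taken modulo $\ell$. Each edge
$\{v_i,v_{i+1}\}$ consists of two \bemph{half-edges}, one at each end, and each
half-edge carries an arc of the directed input graph. If $\sigma_i=+$, the
half-edges at $v_i$ carry the \emph{forward} arcs $(v_{i-1},v_i)$ and
$(v_i,v_{i+1})$. If $\sigma_i=-$, they carry the opposite, \emph{backward} arcs. The
weight $w(S)$ is half the total weight carried by the $2\ell$ half-edges. An
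ordinary directed cycle of length at least three is a signed cycle with all signs
equal.

The next two lemmas follow Paluch, Elbassioni, and van Zuylen~\cite{PEZ12}. We
include proofs in our notation.

\begin{lemma}
\label{lem:base}
We can compute a base consisting of signed cycles and, only if $2\in L$, directed
$2$-cycles.
\end{lemma}

\begin{proof}
If $2\in L$, take a directed cycle cover of maximum weight. Otherwise build an
auxiliary graph with nodes $v_{\rm in}$ and $v_{\rm out}$ for every vertex $v$, and
a node $z_{vu}$ for every ordered pair of distinct vertices. Join $z_{vu}$ to
$z_{uv}$ with weight $0$, to $v_{\rm out}$ with weight $w(v,u)/2$, and to
$v_{\rm in}$ with weight $w(u,v)/2$.

Given a perfect matching, select the pairs $\{u,v\}$ for which $z_{uv}$ and $z_{vu}$
are not matched to each other. Every vertex $v$ lies in exactly two selected pairs,
one assigned to $v_{\rm in}$ and one to $v_{\rm out}$. So the selected pairs form
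signed cycles whose total weight is that of the matching. Every directed cycle
cover without $2$-cycles arises in this way. A perfect matching of maximum weight
thus has weight at least $\opt$.

In both cases we finish by shortening, during which every vertex keeps its sign.
\end{proof}

\begin{lemma}
\label{lem:paths}
Every signed cycle $S$ has a random partial cover by directed paths with expected
weight at least $\frac23w(S)$.
\end{lemma}

\begin{proof}
If all signs are equal, delete a random arc. Otherwise there are at least two
\emph{mixed} edges, whose ends have different signs. Let $F$ and $F'$ be the sets of
forward and backward arcs that are carried by some half-edge, and let $R$ be the
set of arcs carried by two half-edges. Their weights sum to $2w(S)$. The set $R$ is
a union of disjoint directed paths and avoids the mixed edges. Each of $F$ and $F'$
is a union of disjoint directed paths unless it is a full cycle.

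If only $F$ is a full cycle, then all arcs of $R$ are forward arcs, and we move the
forward arc of one mixed edge from $F$ to $R$. The case of $F'$ is symmetric. If
both are full cycles, then $R$ is empty and $\ell\ge4$. We move one arc from each of
them to $R$, using two disjoint edges. Finally we choose one of the three sets at
random.
\end{proof}

For short permitted lengths we need decompositions into short pieces. In these,
every arc used is attributed to one half-edge that carries it. A random partial
cover has \bemph{density $r$} if every half-edge of $S$ is used with probability
exactly $r/2$. Its expected weight is then $r\,w(S)$, and $M=r\ell$.

Following Manthey~\cite{Man08}, we mainly use singles and doubles. The
\bemph{double at $v$} is the $3$-piece formed by the two half-edges at $v$; it is a
directed path whatever the signs are. A \bemph{single} is the $2$-piece given by one
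half-edge.

A \bemph{pattern} is a way of writing $\ell$ as a sum of $d$ threes, $s$ twos, and
some ones. We lay it along $S$ in a uniformly random rotation. Each three becomes
the double at its middle vertex, and each two becomes a single, with the half-edge
chosen by a fair coin. This gives density $(2d+s)/\ell$ and $B=d$.

\begin{lemma}
\label{lem:decomp}
Every signed cycle of length $\ell\notin\{3,5\}$ has a random partial cover of
density $5/8$, by pieces with at most four vertices, whose profile $y$ satisfies
\[
\ell/6\le B(y)\le\ell/4\qquad\text{and}\qquad y_4\le\ell/8 .
\]
\end{lemma}

\begin{proof}
Suppose first that $\ell\not\equiv1\pmod3$, so that $\ell=6$ or $\ell\ge8$. There are
patterns without ones that have $d\le1\le\ell/4$ and
$d=\lfloor\ell/3\rfloor\ge\ell/4$, respectively. Mix them so that $\Ex[d]=\ell/4$.
Then $\Ex[s]=\ell/8$, and the density is $5/8$.

Now let $\ell\equiv1\pmod3$. We construct three partial covers $Y_0,Y_1,Y_2$ that
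together use every half-edge exactly once. Write $v_0=v_\ell$. In each case,
vertices not otherwise covered are isolated.

\emph{Case 1: three consecutive signs are equal.} After renumbering, and reversing
the cycle if necessary, $\sigma_1=\sigma_2=\sigma_3=+$. For $4\le i\le\ell$, put the
double at $v_i$ into $Y_{i\bmod3}$. The doubles in $Y_2$ cover
$v_4,\ldots,v_{\ell-1}$, and we add the path $v_0v_1v_2v_3$ to $Y_2$. The doubles in
$Y_0$ cover $v_5,\ldots,v_\ell$, and we add the path $v_1v_2v_3v_4$ to $Y_0$. These
two paths use exactly the six half-edges at $v_1,v_2,v_3$. The doubles in $Y_1$ are
disjoint and cover all vertices except $v_2$.

\emph{Case 2: no three consecutive signs are equal.} Both signs occur, and steps of
three run through the whole cycle. So we may assume $\sigma_1=+$ and $\sigma_4=-$.
Then $\sigma_2\ne\sigma_3$. For $5\le i\le\ell$, put the double at $v_i$ into
$Y_{i\bmod3}$. Add the forward path $v_0v_1v_2v_3$ to $Y_2$ and the backward path
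$v_5v_4v_3v_2$ to $Y_1$. These paths are disjoint from the doubles in their covers.
They use the four half-edges at $v_1$ and $v_4$ and both half-edges of
$\{v_2,v_3\}$. One half-edge of $\{v_1,v_2\}$ and one of $\{v_3,v_4\}$ remain. We
add them to $Y_0$ as singles, which is possible because the doubles in $Y_0$ cover
only $v_5,\ldots,v_\ell$.

A uniformly random $Y_j$ has density $2/3$, has $y_4=2/3$, and has
$B\in\{(\ell-1)/3,(\ell-2)/3\}$. We lower the density to $5/8$ by using a pattern
instead with some probability $p$.
\begin{itemize}
\item If $\ell=4$, we use $3+1$ with $p=1/4$. Then $B\in\{1,3/4\}$ and $y_4=1/2$.
\item If $\ell\ge7$ is even, we use $2+\cdots+2$ with $p=1/4$. Then
$B\le(\ell-1)/4$.
\item If $\ell\ge7$ is odd, we use $2+\cdots+2+1$ with $p=\ell/(4\ell+12)$. Then
$B\le\frac{(\ell+4)(\ell-1)}{4(\ell+3)}\le\ell/4$.
\end{itemize}
In the last two cases $p\le1/4$, so $B\ge(\ell-2)/4\ge\ell/6$. Also,
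$y_4\le2/3\le\ell/8$.
\end{proof}

\subsection{Directed Cycle Covers}

We use the base of Lemma~\ref{lem:base}. Its $2$-cycles, if there are any, have a
permitted length. They are $(\eta,1-2\eta)$-good for every $\eta$, since we can keep
them whenever they avoid $U$. It remains to treat signed cycles.

\begin{lemma}
\label{lem:456}
If $L$ contains $4$, $5$, or $6$, then every signed cycle is $(1/6,5/12)$-good.
\end{lemma}

\begin{proof}
Let $U$ contain each vertex with probability $1/6$, so that $N=5\ell/6$. We
construct a partial cover of $S\setminus U$ of density $5/12$, by pieces with at most
four vertices, whose profile fits into $5$-bins. Since $M=5\ell/12=N/2$, it also
fits into $4$-bins and into $6$-bins by Lemma~\ref{lem:bins}(a). By
Lemma~\ref{lem:bins}(b) and $\mu=M-B$, the condition for $5$-bins is
\begin{equation}
\label{eq:B}
\ell/12\le B\le\ell/6 .
\end{equation}
We say that an edge \emph{survives} if both of its ends avoid $U$. This happens with
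probability at least $2/3$.

\emph{Case $\ell\notin\{3,5\}$.} We trim the partial cover of
Lemma~\ref{lem:decomp}. The density becomes $\frac23\cdot\frac58=\frac5{12}$, and $B$
lies between $\frac12\cdot\frac\ell6$ and $\frac23\cdot\frac\ell4$. This
is~\eqref{eq:B}.

\emph{Case $\ell=3$.} We have $\Pr[U=\emptyset]\ge1/2$. Fix an event $\Omega$ of
probability exactly $1/2$ on which $U=\emptyset$. On $\Omega$, take the double at a
uniformly random vertex.

For each edge, the probability that it survives and $\Omega$ does not occur is at
least $1/6$. Moreover, $\Pr[|U|\le1]\ge3/4$ by Markov's inequality. So with
probability at least $1/4$, some edge survives and $\Omega$ does not occur. By the
fractional form of Hall's theorem, there are three disjoint events outside $\Omega$,
one for each edge and each of probability $1/12$, on which that edge survives. On
each of them, use a random half-edge of that edge as a single.

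Every half-edge is used with probability $1/6+1/24=5/24$. We have $B=1/2$, so
\eqref{eq:B} holds.

\emph{Case $\ell=5$.} We first decompose each outcome separately.

Suppose that $U=\emptyset$. Consider three partial covers: the double at $v_3$ with
the half-edge of $\{v_5,v_1\}$ at $v_1$; the double at $v_5$ with the half-edge of
$\{v_2,v_3\}$ at $v_2$; and the double at $v_4$ with either half-edge of
$\{v_1,v_2\}$. Together they use nine of the ten half-edges, once each. By symmetry,
we can therefore omit any prescribed half-edge and use each of the others with
probability $1/3$. We omit the half-edge $h$ with probability $\pi_h$, to be chosen
below. Each outcome is a bin $3+2$.

If $U$ consists of two non-adjacent vertices, we use a random half-edge of the only
surviving edge. Here $B=0$, $\mu=1$, and $N=3$.

For every other $U$, the surviving edges form paths. On each path, choose a random
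residue class modulo three. Every vertex in that class uses those of its half-edges
whose edges survive. Thus each half-edge of a surviving edge is used with
probability $1/3$. For a path with $2\le p\le4$ vertices, we get $B=(p-2)/3\le p/5$
and $\mu=p/3\le2p/5$.

So the profile fits into $5$-bins for every fixed $U$. Also, for every fixed $U$, the
expected number of arcs is at least $3-|U|$: it is $3$ for $|U|=0$, it is $2$ for
$|U|=1$, and it is $1$ or $4/3$ for $|U|=2$. Overall we use at least $3-5/6=13/6$
arcs in expectation.

The probability that $h$ is used has the form
\[
u_h=t_h-\tfrac13\pi_h\Pr[U=\emptyset],
\]
where $t_h$ does not depend on $\pi$ and $t_h\ge\frac13\cdot\frac23>\frac5{24}$.
Choose $\pi_h$ proportional to $t_h-5/24$. Then the ten numbers $u_h-5/24$ all have
the same sign. Their sum is at least $13/6-25/12>0$, so $u_h>5/24$ for all $h$.
Finally, delete arcs at random until every half-edge is used with probability
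exactly $5/24$. This increases neither $B$ nor $\mu$.
\end{proof}

\begin{lemma}
\label{lem:7}
If $7\in L$, then every signed cycle is $(1/12,1/2)$-good.
\end{lemma}

\begin{proof}
There is a partial cover of density $3/5$ with $B\ge4\ell/25$ and $y_4\le\ell/8$. For
$\ell=5$, use the pattern $3+2$. For $\ell=3$, use the pattern $3$ with probability
$9/10$. For all other $\ell$, use Lemma~\ref{lem:decomp} with probability $24/25$.
With the remaining probability, leave all vertices isolated.

Trimming with $\eta=1/12$ yields density $1/2$, $B\ge3\ell/25$, and $N=11\ell/12$.
Hence
\[
x_4\le\frac\ell8\le\frac N7,\qquad M=\frac\ell2\le\frac{4N}7,\qquad
\mu\le\frac{19\ell}{50}\le\frac{3N}7 ,
\]
and Lemma~\ref{lem:bins}(c) applies.
\end{proof}

\begin{theorem}
\label{thm:dir}
For every non-empty $L\subseteq\{2,3,\ldots\}$ and every $\eps>0$, \maxdg\ can be
approximated within $12/7+\eps$ in deterministic polynomial time. For every
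$k\in L$, the ratio $\frac32\cdot\frac k{k-1}+\eps$ is also attained.
\end{theorem}

\begin{proof}
Let $k\in L$. Keep the $2$-cycles of the base, decompose the signed cycles into paths
by Lemma~\ref{lem:paths}, and cut these paths by Lemma~\ref{lem:cut}. By
Lemma~\ref{lem:plain}, the fraction $\frac23(1-\frac1k)$ is achievable. This proves
the second claim. It also gives the fraction $7/12$ if $L$ contains some $k\ge8$.

Otherwise $\max L\le7$. If $\max L=7$, then Lemmas~\ref{lem:insert} and~\ref{lem:7}
with $q=12$ give $1/12+1/2=7/12$. If $\max L\in\{4,5,6\}$, then
Lemmas~\ref{lem:insert} and~\ref{lem:456} with $q=6$ give $1/6+5/12=7/12$. If
$\max L\le3$, we have already seen that $2/3$ is achievable.
\end{proof}

\section{Conclusions}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|c|}
\hline
\textbf{graphs} & \textbf{permitted lengths} & \textbf{ratio, up to $+\eps$}\\
\hline\hline
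undirected & every $L$ (previously $2$) & $8/5$\\
 & $\{5\}$, $\{3,5\}$ & $11/7$\\
 & $\{7\}$, $\{3,7\}$ & $14/9$\\
 & every $L$ other than these four and $\{3,4\}$ & $3/2$\\
 & infinite $L$ & $4/3$\\
\hline
directed & every $L$ (previously $8/3$) & $12/7$\\
 & infinite $L$ & $3/2$\\
\hline
\end{tabular}
\caption{Approximation ratios for maximum weight $L$-cycle covers.}
\label{tab:summary}
\end{table}

Whatever lengths are permitted, more than half of the optimum weight can be obtained
in polynomial time, even in directed graphs. Table~\ref{tab:summary} collects the
ratios. Our running times are polynomial for fixed $L$ and $\eps$, but their
exponents are large, whereas Manthey's undirected algorithm runs in cubic time.

The natural goal is a ratio of $3/2+\eps$ for every $L$. Any general ratio below $3/2$
would improve on the best known ratio for triangle packing. For undirected graphs,
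five sets separate us from this goal. In four of them the difficulty lies in the
$4$-cycles of the initial cover, and for $\{3,4\}$ it lies in the $5$-cycles. For
directed graphs, our analysis gives no more than $12/7$ in several cases at once,
including triangles in the base when $L=\{4\}$ or $L=\{5\}$. A better ratio may
require more control over the correlations between inserted cycles.

\end{document}
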